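\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumerate,tikz,times,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{remark}{Remark}

\title{Bipartite 2-Planarity: A Short Proof of the Density Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological graph is \emph{$2$-planar} if none of its edges is crossed more than twice. Angelini, Bekos, Kaufmann, Pfister and Ueckerdt proved, by a long case analysis, that a bipartite $2$-planar multigraph on $n\ge3$ vertices without homotopic edges has at most $3.5n-7$ edges. We obtain this theorem by applying Euler's bound for bipartite plane graphs twice. The first application counts the edges that remain after all crossings have been removed by deleting edges. The second one, to a graph in which each connected group of crossings is contracted to a point, counts the deleted edges. We also show that the bound is attained for infinitely many~$n$.
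\end{abstract}

\section{Introduction}
\label{sec:introduction}

By Euler's formula, a planar graph on $n\ge 3$ vertices has at most $3n-6$ edges, and at most $2n-4$ if it is bipartite. A basic question in the study of beyond-planarity is how these numbers grow when some crossings are tolerated. For \emph{$k$-planar} graphs, in which each edge may be crossed up to $k$ times, Pach and T\'oth~\cite{PT} proved the bounds $4n-8$ for $k=1$ and $5n-10$ for $k=2$, and Pach et al.~\cite{PRTT} proved $5.5n-11$ for $k=3$. The Density Formula of Kaufmann et al.~\cite{KKKRSU} now gives short proofs of the first two.

For simple bipartite graphs, the case $k=1$ was settled by Karpov~\cite{Karpov} and by Czap et al.~\cite{CPS}, with the bound $3n-8$. Angelini et al.~\cite{ABKPU} then examined several classes of nearly-planar bipartite graphs. Their central result~\cite[Theorem~10]{ABKPU} is the bound $3.5n-7$ for $k=2$, from which they derived a stronger Crossing Lemma for bipartite graphs. More recently, B\"ungener and Pfister~\cite{BP} proved the bound $4n-8$ for $k=3$, and Bekos et al.~\cite{short} showed that triangle-free $2$-planar graphs have at most about $4n$ edges. Neither result implies the bound $3.5n-7$, and we know of no proof of it other than the original one.

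That proof starts from an extremal graph and shows, through many redrawing arguments, that its densest plane subgraph may be taken to be a spanning quadrangulation. It then classifies how the other edges pass through neighboring quadrangles and balances the quadrangles along a dependency graph. One exceptional configuration needs separate treatment.

\subsection{Our contribution}
We give a short proof of the bound $3.5n-7$ in its full generality, that is, for multigraphs and with the same additive constant (Theorem~\ref{thm:upper}). The proof works directly with the given drawing. It makes no maximality or connectivity assumption and uses only Euler's formula and elementary plane topology. We also close the gap of one edge that was left for multigraphs (Theorem~\ref{thm:lower}); see Table~\ref{table:results}.

\begin{table}[h]
\centering
\caption{The number of edges of the densest bipartite $2$-planar multigraphs. The lower bounds hold for infinitely many~$n$.}
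\label{table:results}
\begin{tabular}{rcc}
\toprule
 & Lower bound & Upper bound\\
\midrule
Angelini et al.~\cite{ABKPU} & $3.5n-8$ & $3.5n-7$\\
This paper & $3.5n-7$ (Thm.~\ref{thm:lower}) & $3.5n-7$ (Thm.~\ref{thm:upper})\\
\bottomrule
\end{tabular}
\end{table}

\section{Methodology}
\label{sec:methodology}

The upper bound comes from writing $3.5n-7=(2n-4)+\frac34(2n-4)$.
\begin{enumerate}
\item The crossed edges fall into \emph{clusters}, each of which is a path or a cycle under the relation of crossing. Deleting every other edge of each cluster leaves a plane bipartite multigraph, with at most $2n-4$ edges.
\item Contracting the crossings of each cluster to one point gives a second plane bipartite multigraph. If $d$ is the degree of such a point, not counting homotopic copies of edges, then the numbers $d-2$ sum to at most $2n-4$.
\item Each cluster loses at most $\frac34(d-2)$ edges in the first step.
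\end{enumerate}

Some ingredients have precedents. Deleting crossed edges in order to apply the planar bound is classical, and it is used in~\cite{ABKPU} for IC-planar and RAC graphs. When each cluster is a single crossing, the second step becomes the known bound of $n-2$ crossings in a $1$-planar drawing~\cite{CH}. The observation that opens the proof of Lemma~\ref{lem:one-lens} is used in~\cite{short,GKT} to count crossings, and cyclic clusters appear in~\cite{GKT}. Our count of two-sided faces is related to the counts of small cells in~\cite{AT,KKKRSU}. To our knowledge, the contraction of whole clusters and the inequality of the third step are new.

\section{Preliminaries}
\label{sec:preliminaries}

We use the drawing conventions of~\cite{ABKPU}, but do not require connectivity. In a \emph{topological multigraph}, vertices are distinct points and edges are simple arcs that avoid all vertices other than their endpoints. Moreover:
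\begin{enumerate}[(i)]
\item apart from common endpoints, two edges meet in at most one point, where they properly cross;
\item adjacent edges do not cross;
\item there are no \emph{homotopic} edges, that is, both regions bounded by a pair of parallel edges contain a vertex in their interior.
\end{enumerate}
It is \emph{$2$-planar} if each edge is crossed by at most two edges. After a local perturbation, no three edges pass through the same crossing point. We draw on the sphere, so that the outer face plays no special role.

A \emph{plane} multigraph is one drawn without crossings; here we do not insist on~(iii). A \emph{lens} of a plane multigraph is a face whose entire boundary is a pair of parallel edges. In particular, a lens is a region bounded by two parallel edges that contains no vertex. We need Euler's bound in the following standard form.

\begin{lemma}\label{lem:euler}
A plane bipartite multigraph with $N\ge3$ vertices and $\ell$ lenses has at most $2N-4+\ell$ edges.
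\end{lemma}
\begin{proof}
Joining two components by an edge inside a common face preserves bipartiteness and the set of lenses, so we may assume that the multigraph is connected. If it has $M$ edges, then it has $M-N+2$ faces. All faces have even length and, since $N\ge3$, only lenses have length~$2$. Hence $2M\ge4(M-N+2)-2\ell$, which is the claim.
\end{proof}

\section{Bipartite 2-Planarity}
\label{sec:twoplanar}

The lower bound comes first. It is not used in the proof of the upper bound, but it shows what the tight case looks like. The construction fills a standard frame of hexagons (see, e.g.,~\cite{GKT}) with chords.

\begin{theorem}\label{thm:lower}
For every $p\ge1$, there is a bipartite $2$-planar multigraph with $n=4p+2$ vertices and $3.5n-7$ edges.
\end{theorem}
\begin{proof}
Join two vertices $u$ and $v$ by $2p$ non-crossing paths of length three, alternately of the form $u,x,y,v$ and $u,x',y',v$. Color $u$ and all vertices $y,x'$ black, and all other vertices white. Each of the $2p$ faces is a hexagon $u,x,y,v,y',x'$. Insert into it the five chords
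\[
(u,v),\quad (x,x'),\quad (u,y'),\quad (x',v),\quad (y,y');
\]
see Fig.~\ref{fig:cluster}a. Each chord joins vertices of different colors and crosses only its two neighbors in this cyclic list. Now delete the monochromatic edges $(u,x')$ and $(y',v)$ from each path of the second form. This leaves $3p+p+10p=3.5n-7$ edges. Any two parallel edges are chords of different hexagons. They are not homotopic, because each chord has a corner of its hexagon on either side.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,inner sep=1.7pt}]
\begin{scope}
\foreach \nm/\ang/\col/\lab in {u/180/black/u, x/120/white/x, y/60/black/y, v/0/white/v, yy/300/white/y', xx/240/black/x'}
  {\node[vtx,fill=\col,label={\ang:$\lab$}] (\nm) at (\ang:1.5) {};}
\draw[gray] (u)--(x)--(y)--(v) (xx)--(yy);
\draw[gray,dotted] (u)--(xx) (yy)--(v);
\draw[thick] (u)--(v) (x)--(xx) (u)--(yy) (xx)--(v) (y)--(yy);
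\node at (0,-2.2) {(a)};
\end{scope}
\begin{scope}[xshift=6cm]
\foreach \ang in {180,0,300,240}
  {\draw[thick,fill=gray!30] (0,0) to[bend left=18] (\ang:1.5) to[bend left=18] (0,0);}
\draw[thick] (120:1.5)--(0,0)--(60:1.5);
\foreach \ang/\col/\lab in {180/black/u, 120/white/x, 60/black/y, 0/white/v, 300/white/y', 240/black/x'}
  {\node[vtx,fill=\col,label={\ang:$\lab$}] at (\ang:1.5) {};}
\node[draw,fill=white,inner sep=3pt] at (0,0) {};
\node at (0,-2.2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a)~A hexagon of Theorem~\ref{thm:lower}, with the deleted edges dotted. Its five chords form a cluster. (b)~The hub of this cluster, with ten sticks and four lenses (shaded). Here $q=3$ and $d=6$.}
\label{fig:cluster}
\end{figure}

\subsection{The setup for the upper bound}
\label{subsec:setup}

Let $G$ be a bipartite $2$-planar topological multigraph with $n\ge3$ vertices. Consider the graph whose nodes are the crossed edges of $G$, two of them being joined if they cross. Its components are the \emph{clusters} of $G$. By $2$-planarity, each cluster $K$ is a path or a cycle. We list its edges in order as $e_1,\dots,e_k$, where $k=|K|\ge2$, and put
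\[
q(K)=\lceil k/2\rceil .
\]
Deleting the $q(K)$ edges with odd index removes all crossings of $K$.

The crossing points cut each edge of $K$ into two \emph{sticks}, one at each endpoint, and at most one \emph{middle-part}. (The names are from~\cite{ABKPU}, where the cuts are made differently.) The middle-parts link the crossing points of $K$ into a path, possibly a single point, or into a cycle. In the latter case we erase the middle-part of $e_2$. In both cases we are left with a path through all crossing points of $K$, which we call the \emph{spine} of $K$. Different clusters have disjoint spines.

The vertices of $G$, the spines and the sticks form a plane multigraph. Contract the spine of each cluster to a single new vertex, its \emph{hub}, and let $H$ be the result; see Fig.~\ref{fig:cluster}b. The edges of $H$ are the sticks, and each of them joins a vertex of $G$ to a hub. So $H$ is a plane bipartite multigraph, and each of its lenses is incident to exactly one hub. Let $\ell(K)$ be the number of lenses at the hub of $K$, and put
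\[
d(K)=2|K|-\ell(K).
\]

\subsection{The proof of the upper bound}
\label{subsec:proof}

We first bound the numbers $d(K)$ from above in total, and then from below one at a time.

\begin{lemma}\label{lem:sum}
Summing over all clusters, $\sum_K\bigl(d(K)-2\bigr)\le 2n-4$.
\end{lemma}
\begin{proof}
If there are $h$ clusters, then $H$ has $n+h$ vertices. So Lemma~\ref{lem:euler} gives
$\sum_K 2|K|\le 2(n+h)-4+\sum_K\ell(K)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:one-lens}
Each stick bounds at most one lens of $H$.
\end{lemma}
\begin{proof}
Let $s$ be a stick of an edge $e$, and let it end at the crossing $z$ of $e$ with an edge $e'$. As $e'$ has at most two crossings, some stick $s'$ of $e'$ also ends at $z$. The pieces of $e$ and $e'$ alternate around $z$, so $s$ and $s'$ are consecutive around $z$, and hence around the hub. They lead to different vertices of $G$, since crossing edges are not adjacent. Thus the face between $s$ and $s'$ is not a lens, and only the other side of $s$ can be one.
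\end{proof}

By Lemma~\ref{lem:one-lens}, the $2|K|$ sticks of a cluster $K$ split into $\ell(K)$ pairs that bound a lens and some single sticks. Call these pairs and single sticks the \emph{bundles} of $K$. There are exactly $d(K)$ bundles, and the sticks of a bundle lead to the same vertex of $G$.

\begin{lemma}\label{lem:cluster}
Let $K$ be a cluster with $k$ edges, and write $q=q(K)$ and $d=d(K)$. Then
\[
\text{\upshape(a)}\ \ d\ge2q,\qquad
\text{\upshape(b)}\ \ d\ge4,\qquad
\text{\upshape(c)}\ \ d\ge5\ \text{ if }k\ge3.
\]
Consequently, $q\le\frac34(d-2)$.
\end{lemma}
\begin{proof}
(a) Exactly $k$ sticks of $K$ lead to each of the two color classes of $G$. So each class receives at least $\lceil k/2\rceil$ bundles.

(b) The crossing edges $e_1$ and $e_2$ have four distinct endpoints, and each of them receives a bundle.

(c) Suppose that $k\ge3$ and $d=4$. Then the edges of $K$ have no endpoints other than these four, and each of the four receives exactly one bundle. As $e_3$ crosses $e_2$, it avoids the endpoints of $e_2$, and so it has the same endpoints $a,b$ as $e_1$. Hence the sticks of $e_1$ and $e_3$ at $a$ bound a lens, and so do their sticks at $b$.

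Undo the contraction, and let $Z$ be the union of these four sticks and the spine of $K$. Then $Z$ contains $e_1\cup e_3$, because only the middle-part of $e_2$ may have been erased. Being a tree plus two edges, $Z$ has three faces. Two of them come from the two lenses and contain no vertex of $G$. So all vertices other than $a$ and $b$ lie in the third face, and therefore on the same side of the closed curve $e_1\cup e_3$. This means that $e_1$ and $e_3$ are homotopic, a contradiction.

Finally, the inequality $4q\le3(d-2)$ follows from (b) if $q=1$, from (c) if $q=2$, and from (a) if $q\ge3$, since then $4q\le6q-6$.
\end{proof}

\begin{theorem}[Angelini et al.~\cite{ABKPU}]\label{thm:upper}
Every bipartite $2$-planar topological multigraph $G$ with $n\ge3$ vertices has at most $3.5n-7$ edges.
\end{theorem}
\begin{proof}
Delete the edges with odd index from every cluster. What remains is a plane bipartite multigraph on $n$ vertices. It has no lens, since $G$ has no homotopic edges, so by Lemma~\ref{lem:euler} it has at most $2n-4$ edges. Lemmas~\ref{lem:cluster} and~\ref{lem:sum} now give
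\[
|E(G)|\;\le\;2n-4+\sum_K q(K)\;\le\;2n-4+\frac34\sum_K\bigl(d(K)-2\bigr)\;\le\;\frac74\,(2n-4)\;=\;3.5n-7.\qedhere
\]
\end{proof}

\begin{remark}
Lemmas~\ref{lem:sum} and~\ref{lem:one-lens} and parts (b) and (c) of Lemma~\ref{lem:cluster} do not need $G$ to be bipartite, only loopless. Lemma~\ref{lem:one-lens} gives $d\ge k$, which together with (b) and (c) yields $q\le d-2$. So the same argument also proves the bound $(3n-6)+(2n-4)=5n-10$ of Pach and T\'oth~\cite{PT}.
\end{remark}

\section{Conclusions and Open Problems}
\label{sec:conclusions}

We have shown that a bipartite $2$-planar multigraph can be made crossing-free by deleting at most $1.5n-3$ edges. This gives the bound $3.5n-7$, which is exact whenever $n\ge6$ and $n\equiv2\pmod4$. Three questions suggest themselves.

\begin{enumerate}
\item What is the right additive constant for simple graphs? The construction of Theorem~\ref{thm:lower} relies on parallel edges, and the simple graphs in~\cite{ABKPU} have $3.5n-12$ edges.
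\item For triangle-free $2$-planar graphs, Bekos et al.~\cite{short} leave a gap between $3.5n$ and $4n$. Can the contraction of clusters close it? Lemma~\ref{lem:cluster} does not carry over as it stands, since the five diagonals of a pentagon form a triangle-free cluster with $q=3$ and $d=5$.
\item Is there a similar proof of the bound $4n-8$ for bipartite $3$-planar graphs~\cite{BP}? In that case the clusters need no longer be paths or cycles.
\end{enumerate}

\end{document}
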